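\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\stmtname}{}
\newtheorem*{stmt}{\stmtname}
\newenvironment{statement}[1]{\renewcommand{\stmtname}{#1}\begin{stmt}}{\end{stmt}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\M{{\mathcal M}}
\def\td{\operatorname{td}}
\def\uF{\underline{F}}
\def\uQ{\underline{Q}}

\begin{document}

\title[Algebraizability of tubes and of minimal submanifolds]{Algebraizability of real analytic tubes and of minimal generic submanifolds in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 32V40. Secondary: 32H02, 14P20, 14L10}

\begin{abstract}
We prove that a real analytic tube $\R^n+iS$, of any codimension and with no further hypothesis, is locally algebraizable if and only if $S$ is the logarithm of a piece of an algebraic subvariety of an $n$-dimensional commutative real algebraic group. We then give a necessary and sufficient condition for the algebraizability of any minimal, holomorphically nondegenerate generic germ, with no symmetry assumed. On a connected manifold of this kind, algebraizability at one point propagates to all finitely nondegenerate points, and at the other points the only obstruction lies in complex codimension one. As an application, the tube $v=\varphi(y)$ in $\C^2$ with $\varphi''=(1-\varphi'^2)(\lambda^2-\varphi'^2)$, $\lambda>1$, is algebraizable exactly when $\lambda$ is rational. Hence the necessary condition of Gaussier and Merker is not sufficient, and a question of Gregorovi\v c and Kossovskiy has a negative answer.
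\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}\scriptsize\bf
\centerline{Table of contents}\smallskip
\S1.~Introduction.\par
\S2.~Preliminaries.\par
\S3.~Proof of Theorem~1.1.\par
\S4.~Canonical parametrization of Segre chains.\par
\S5.~Propagation along Segre varieties.\par
\S6.~Algebraizability at degenerate points.\par
\S7.~Explicit families.
\end{minipage}
\end{center}

\section*{\S1.~Introduction}

A germ of real analytic submanifold of $\C^n$ is \emph{algebraic} if it lies in a real algebraic set of its own dimension, and \emph{algebraizable} if it becomes algebraic in some holomorphic coordinates. Much more is known about mappings between algebraic CR manifolds than between analytic ones, so one would like to recognize algebraizable germs from their equations. The difficulty is that the change of coordinates is unknown, and in general transcendental. In this article we eliminate it, first for all tubes and then for all minimal, holomorphically nondegenerate generic submanifolds.

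\subsection*{1.1.~History of the problem}
The problem is raised in the survey [BER2000], where a nonminimal example from [Eb1996] is discussed. Huang, Ji and Yau [HJY2001] observed that the functional relations, or \emph{syzygies}, among the Cartan--Chern invariants of an algebraizable hypersurface are algebraic. They deduced that ${\rm Im}\,w=e^{|z|^2}-1$ is not algebraizable. Gaussier and Merker [GM2004, Theorem~1.1] considered tubes $v=\varphi(y)$ of any codimension which are minimal, finitely nondegenerate and \emph{strong}, meaning that their only infinitesimal CR automorphisms are the real translations. They found a necessary condition for algebraizability. For Levi nondegenerate hypersurfaces it says that the second derivatives of $\varphi$ are algebraic functions of the first ones. Forstneri\v c [Fo2004] proved that most real analytic CR manifolds are not algebraizable, and Zaitsev [Za2008] gave further explicit obstructions.

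More recently, Gregorovi\v c and Kossovskiy [GK2024] introduced the \emph{jet transcendence degree} of a Levi nondegenerate hypersurface. It vanishes when the differential system $w_{z_kz_l}=\Phi_{kl}(z,w,w_z)$ of the Segre varieties is algebraic in $w_z$. Its vanishing is necessary for algebraizability, and they use this to show that algebraic syzygies are not sufficient. They describe the recognition problem as open even for Levi nondegenerate hypersurfaces, and ask whether the two conditions together are sufficient. All these results provide obstructions only.

\subsection*{1.2.~Statement of the main results}
The base $S\subset\R^n$ of a tube is called \emph{reduced} if it lies in no affine hyperplane and no nonzero vector is tangent to it at every point. We write $S^c\subset\C^n$ for its local complexification.

\begin{statement}{Theorem 1.1}
Let $S\subset\R^n$ be a connected real analytic submanifold of dimension $m$, and let $M=\R^n+iS$. The following are equivalent.
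\begin{itemize}
\item[\bf(1)] $M$ is algebraizable at one point.
\item[\bf(2)] $M$ is algebraizable at every point.
\item[\bf(3)] There are a connected commutative algebraic group $G$ of dimension $n$ defined over $\R$, and a linear identification of $\R^n$ with the Lie algebra of $G(\R)$, such that the Zariski closure of $\exp_G(S)$ has dimension $m$.
\end{itemize}
If $S$ is reduced, $G$ is unique up to isogeny.
\end{statement}

Condition (3) implies the conclusion of [GM2004, Theorem~1.1] (see \S3.5), which therefore holds for tubes that are not strong. For elementary bases, (3) reduces to a count.

\begin{statement}{Corollary 1.2}
Let $S$ be reduced. Suppose that $S^c$ is locally the image of an immersion
\[
\C^m\ni u\longmapsto R(u)+\sum_j a_j\log P_j(u),\qquad a_j\in\C^n,
\]
where $R$ is a rational map and the $P_j$ are pairwise nonproportional irreducible polynomials. Let $q$ be the dimension of the affine span of the values of $R$, and $r$ the rank of the abelian group $\sum_j\Z a_j$. Then $\R^n+iS$ is algebraizable if and only if $q+r=n$.
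\end{statement}

\begin{statement}{Corollary 1.3}
For $\lambda>1$, let $M_\lambda\subset\C^2$ be the tube $v=\varphi(y)$, where
\[
\varphi''=(1-\varphi'^2)(\lambda^2-\varphi'^2),\qquad \varphi(0)=\varphi'(0)=0.
\]
Every $M_\lambda$ is a strictly pseudoconvex strong tube with algebraic syzygies and jet transcendence degree zero. It is algebraizable if and only if $\lambda\in\Q$. For $n\geq3$, the tube $v=\log\cosh y_1+y_2^2+\cdots+y_{n-1}^2$ in $\C^n$ has algebraic syzygies and jet transcendence degree zero, and is not algebraizable.
\end{statement}

Thus the converse of the theorem of Gaussier and Merker is false, and the question of [GK2024] has a negative answer in every dimension.

We now drop all symmetry. Let $M\subset\C^n$ be generic, of CR dimension $m\ge1$ and codimension $d\ge1$, and finitely nondegenerate at $0$. Suppose that in a chart with values in $\C^m\times\C^d$ the Segre varieties are the graphs of the maps $x\mapsto\theta(x,\tau)$. Then $m$ suitable Taylor coefficients $\partial_x^\beta\theta_j(0,\tau)$, followed by $\theta(0,\tau)$, form a chart of the $\tau$-space, which we call \emph{dual}. Starting from the given coordinates, pass to the dual chart and translate it by $(s_1,0)$. Pass again to the dual chart and translate it by $(s_2,0)$, and so on. The centre of the chart reached after $2d+2$ steps is a holomorphic germ
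\[
\sigma:(\C^{m(2d+2)},0)\longrightarrow(\C^n,0),
\]
the \emph{Segre development} of $M$ (see \S4.2). It is computed from the equations of $M$ by finitely many differentiations, substitutions and uses of the implicit function theorem.

\begin{statement}{Theorem 1.4}
Let $M$ be a real analytic generic submanifold, minimal and finitely nondegenerate at $0$. Then $M$ is algebraizable at $0$ if and only if the germ $\sigma^{-1}(M)$ is the zero set of finitely many real Nash functions. In that case the restriction of $\sigma$ to a suitable affine $n$-plane provides coordinates in which $M$ is algebraic.
\end{statement}

The points where $M$ is not finitely nondegenerate form the trace on $M$ of a complex analytic set $E$, the \emph{degeneracy locus} (\S2.2). Let $F$ be a germ of meromorphic map from $\C^n$ to $\C^n$ of generic rank $n$. We call an irreducible germ of complex hypersurface $D$ \emph{$F$-algebraic} if there are nonzero $g_1,\dots,g_n\in\C(F)$, without pole along $D$, such that $g_n|_D=0$ and $(g_1,\dots,g_{n-1})|_D$ has generic rank $n-1$.

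\begin{statement}{Theorem 1.5}
Let $M\subset\C^n$ be a connected real analytic generic submanifold, holomorphically nondegenerate and minimal at every point. Assume that $M$ is algebraizable at one point, and let $p\in M$ be arbitrary.
\begin{itemize}
\item[\bf(1)] There is a germ at $p$ of meromorphic map $F$ to $\C^n$, of generic rank $n$, which sends $M$ into a real algebraic set of dimension $\dim M$. Any two such germs are algebraic over each other.
\item[\bf(2)] $M$ is algebraizable at $p$ if and only if every component of codimension one of the germ $(E,p)$ is $F$-algebraic.
\end{itemize}
In particular, $M$ is algebraizable at all its finitely nondegenerate points.
\end{statement}

The map $F$ is constructed in \S5. Theorems~1.4 and~1.5 together characterize algebraizability for every minimal, holomorphically nondegenerate germ: the first is applied at a nearby finitely nondegenerate point, and the second at the point itself. This covers all Levi nondegenerate hypersurfaces, all points of finite type in $\C^2$ and, by [DF1978], all points of compact real analytic hypersurfaces in $\C^n$. The condition in (2) can fail.

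\begin{statement}{Corollary 1.6}
Let $f\in\C\{w\}$ with $f(0)=0$. The hypersurface ${\rm Im}\,w=|z^2+f(w)|^2$ in $\C^2$, which is spherical where $z\ne0$, is algebraizable at $0$ if and only if $f$ is algebraic.
\end{statement}

Apart from tubes, we do not treat germs that are nonminimal or holomorphically degenerate.

\subsection*{1.3.~Plan of the paper}
In \S2 we state a uniqueness theorem for algebraic structures. In \S3 we deduce from it that the algebraizing coordinates of a tube satisfy an algebraic addition theorem, and this gives Theorem~1.1. The uniqueness theorem and Theorem~1.4 are proved in \S4, Theorem~1.5 in \S\S5--6, and the corollaries in \S7.

Several ideas are borrowed. That the translations of an algebraizable tube should come from an algebraic group is the starting point of [GM2004]. The transport of jets along Segre varieties and their chains comes from [We1977] and [BER1996]; here it is applied to charts, with no target manifold given. The continuation in \S5 is in the spirit of [Sha2000]. The use of P\l oski's theorem to deform an analytic germ into an algebraic one goes back to [Mo1984] and [BPR2017].

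\section*{\S2.~Preliminaries}

\subsection*{2.1.~Nash functions}
An analytic function is \emph{Nash} if it is algebraic over the field of rational functions. A map to an algebraic variety is Nash if its affine coordinates are. Nash maps are stable under composition, differentiation and the implicit function theorem. A germ of submanifold is algebraic if and only if it is the zero set of Nash functions, and it is then the graph of a Nash map. Unless a point is specified, \emph{rank} means generic rank. The Zariski closure of the image of a Nash germ has dimension equal to its rank.

Let $f,g$ be finite families of meromorphic functions on a connected manifold. We write $\td f$ for the transcendence degree of $\C(f)$ over $\C$, and $g\prec f$ if the members of $g$ are algebraic over $\C(f)$. Both notions can be tested on any nonempty open subset. The rank of $f$ is at most $\td f$, and $g\prec f$ implies that the rank of $g$ is at most that of $f$. For $n$-tuples of rank $n$, the relation $g\prec f$ is symmetric and is written $f\sim g$. A \emph{chart} is a germ of biholomorphism into $\C^n$. For charts, $f\sim g$ means that $g\circ f^{-1}$ is Nash.

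We shall use three known theorems.

\begin{statement}{Theorem A {\rm([BM1948, Ch.~IX, \S5])}}
A holomorphic function on a polydisc which is algebraic in each variable, for all fixed values of the others, is Nash.
\end{statement}

\begin{statement}{Theorem B {\rm([BVO2018]; see [HP1994] for the real analogue)}}
Let $h$ be a chart of $\C^n$ at $0$ such that $h(h^{-1}(a)+h^{-1}(b))$ is Nash in $(a,b)$. Then there is a connected commutative complex algebraic group $G$ with Lie algebra $\C^n$ such that $\exp_G\circ h^{-1}$ is Nash.
\end{statement}

In the language of [BVO2018], $h$ makes $(\C^n,+)$ a simply connected abelian locally $\C$-Nash group, and every such group is the universal covering of an algebraic group.

\begin{statement}{Theorem C {\rm([BPR2017, Theorem~2.1])}}
Let $y(t)\in\C\{t\}^N$ solve a finite system of polynomial equations. Then there are new variables $\eta$, a Nash germ $\mathcal Y(t,\eta)$ at the origin solving the same system, and a holomorphic germ $\eta(t)$ with $\eta(0)=0$, such that $y(t)=\mathcal Y(t,\eta(t))$.
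\end{statement}

\subsection*{2.2.~Segre varieties and Segre chains}
Let $M$ be generic, of CR dimension $m$ and codimension $d=n-m$, given near $0$ by $\bar w=\Theta(\bar z,t)$ with $t=(z,w)\in\C^m\times\C^d$. Its complexification is
\[
\M=\{(t,\tau)\in X\times Y:\ \xi=\Theta(\zeta,t)\},\qquad\tau=(\zeta,\xi),
\]
where $X$ and $Y$ are small neighbourhoods of $0$ in $\C^n$. It has dimension $n+m$, and it is preserved by $(t,\tau)\mapsto(\bar\tau,\bar t)$. The fixed set of this involution is a maximally totally real copy of $M$. The projections $\pi_X,\pi_Y$ of $\M$ are submersions. The connected components of their fibres are called \emph{leaves}. The \emph{Segre varieties} of $t\in X$ and of $\tau\in Y$ are $\uQ_t=\{\tau:(t,\tau)\in\M\}$ and $Q_\tau=\{t:(t,\tau)\in\M\}$.

The \emph{degeneracy locus} $E$ is the set of $t$ such that $\partial_a\Theta(\cdot,t)\equiv0$ for some nonzero $a\in\C^n$, where $\partial_a$ is the directional derivative in $t$. Invariantly, $(a,0)$ is tangent to $\M$ along $\{t\}\times\uQ_t$. The set $E$ is defined by Jacobian minors of the Taylor coefficients of $\Theta$ in $\zeta$. So it is analytic, and it is defined by Nash functions if $M$ is algebraic. The manifold $M$ is finitely nondegenerate at $p$ if and only if $p\notin E$, and holomorphically nondegenerate if and only if $E$ is nowhere dense [BER1999, Ch.~XI].

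A \emph{Segre chain} of length $k$ is a sequence $(p_0,\dots,p_k)$ of points, alternately in $X$ and in $Y$, each on the Segre variety of the preceding one. The small chains with $p_0=0\in X$ form a manifold of dimension $mk$. By [BER1996] (see also [BER1999, Ch.~X]), $M$ is minimal at $0$ if and only if the end point map $p_k$ has rank $n$ for some $k$, and then this holds for $k=d+1$. We recall a standard consequence.

\begin{statement}{Lemma 2.1}
If $M$ is minimal at $0$, there are arbitrarily small chains of length $2d+2$ from $0$ to $0$ at which the end point map is a submersion.
\end{statement}

\begin{proof}
Take a small chain $(0,p_1,\dots,p_{d+1})$ at which the end point map is a submersion. On the manifold of all chains of length $d+1$ the first point is a submersion, so the pair formed by the first and last points is a submersion at our chain. Hence the first point is a submersion on the chains with last point $p_{d+1}$. Our chain followed by its reverse has the required property.
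\end{proof}

\subsection*{2.3.~Algebraizing pairs}
An \emph{algebraizing pair} at $(t_0,\tau_0)\in\M$ consists of $n$-tuples $F(t)$ and $\uF(\tau)$ of meromorphic germs at $t_0$ and $\tau_0$, both of rank $n$, such that
\[
\td\,(F,\uF)|_{\M}=n+m.
\]
A pair remains algebraizing at all nearby points of $\M$, and also when a member is replaced by a $\sim$-equivalent one. Put $\bar F(\tau)=\overline{F(\bar\tau)}$. Then $(F,\bar F)$ is an algebraizing pair at $(p,\bar p)$ exactly when $F$ has rank $n$ and sends $M$ into a real algebraic set of dimension $n+m=\dim M$.

The following variant of the algebraicity theorem of [We1977] and [BER1996] is proved in \S4.

\begin{statement}{Theorem 2.2}
Let $M$ be holomorphically nondegenerate and minimal at $p$. If $(F,\uF)$ and $(F_1,\uF_1)$ are algebraizing pairs at $(p,\bar p)$, then $F\sim F_1$ and $\uF\sim\uF_1$.
\end{statement}

\begin{statement}{Corollary 2.3}
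Under the same hypotheses, $(F,\bar F)$ is an algebraizing pair. Hence $M$ is algebraizable at $p$ if and only if there is an algebraizing pair at $(p,\bar p)$ whose first member is a chart.
\end{statement}

\begin{proof}
The involution of $\M$ shows that $(\overline{\uF},\bar F)$ is an algebraizing pair, so $\uF\sim\bar F$.
\end{proof}

\section*{\S3.~Proof of Theorem~1.1}

In this section we assume Theorem~2.2. After dividing the coordinates by $2i$ we have
\[
M=\{t:\ t+\bar t\in S\},\qquad \M=\{(t,\tau):\ t+\tau\in S^c\}.
\]
The implication (2)$\Rightarrow$(1) is trivial. We prove (3)$\Rightarrow$(2), and then (1)$\Rightarrow$(3) in three steps.

\subsection*{3.1.~Sufficiency}
Assume (3), and let $Z\subset G(\C)$ be the Zariski closure of $\exp_G(S)$. It contains $\exp_G(S^c)$. So $\exp_G\times\exp_G$ sends $\M$ into $\{(g,g'):gg'\in Z\}$, an algebraic set of dimension $n+m$. Given $p\in M$, choose rational functions $u=(u_1,\dots,u_n)$ on $G$ which are local coordinates at $\exp_G(p)$, and put $h=u\circ\exp_G$. Since $G$ is defined over $\R$, the map $\bar h$ also consists of rational functions composed with $\exp_G$. Hence $(h,\bar h)$ is an algebraizing pair of charts.

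\subsection*{3.2.~First step: passage to a reduced base}
Assume (1). Condition (3) is invariant under translation of $S$. By the identity theorem, it suffices to check it on one germ of $S$. So let $0\in S$, and let $h$ be a chart at $0$ such that $h(M)$ is algebraic.

Let $W$ be the linear span of $S$, and $W_0\subset W$ the space of vectors tangent to $S$ at every point. In suitable linear coordinates, near $0$,
\[
S=S_0\times\R^l\times\{0\},\qquad W=\R^{n_0}\times\R^l\times\{0\},\qquad W_0=\{0\}\times\R^l\times\{0\},
\]
with $S_0\subset\R^{n_0}$ reduced. If $n_0=0$, the group $\G_a^n$ satisfies (3). Otherwise let $M_0$ be the tube over $S_0$.

The end point of a Segre chain issued from $0$ is an alternating sum of points of $S^c$. The tangent spaces of $S^c$ span $W^c$. So for long chains the end point map takes values in $W^c$ and has rank $\dim W$. For $h(M)$ the end point map is Nash. Therefore the complex submanifold $N=h(W^c)$ is algebraic.

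Let $A$ be a complex affine subspace of codimension $l$ through $h(0)$, transversal to $h(W_0^c)$. Then $N\cap A$ is an algebraic complex submanifold. The map $h^{-1}$, followed by the projection to $\C^{n_0}$, sends it biholomorphically onto $(\C^{n_0},0)$, and sends $h(M)\cap N\cap A$ onto $M_0$. So $M_0$ is algebraizable at $0$. If $G_0$ satisfies (3) for $S_0$, then $G_0\times\G_a^{n-n_0}$ satisfies it for $S$.

We may therefore assume that $S$ is reduced. Then $W=\R^n$, so $M$ is minimal. It is also finitely nondegenerate. Indeed, if $(a,0)$ is tangent to $\M$ along $\{t\}\times\uQ_t$, then $a$ is tangent to $S^c$ everywhere, so $a\in W_0^c=0$.

\subsection*{3.3.~Second step: the addition theorem}
The manifold $\M$ is preserved by $(t,\tau)\mapsto(\tau,t)$ and by $(t,\tau)\mapsto(t+c,\tau-c)$ for $c\in\C^n$. So $(\bar h(t),h(\tau))$ and, for all small $c$, $(h(t+c),\bar h(\tau-c))$ are algebraizing pairs at $(0,0)$. Theorem~2.2 gives
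\begin{equation}\tag{3.1}
\bar h\sim h,\qquad h(\,\cdot+c)\sim h .
\end{equation}
By the second relation, $\mu(a,b)=h(h^{-1}(a)+h^{-1}(b))$ is Nash in $a$ for each fixed $b$. Since $\mu(a,b)=\mu(b,a)$, it is also Nash in $b$ for each fixed $a$. By Theorem~A, $\mu$ is Nash. By Theorem~B, there is a connected commutative complex algebraic group $G_1$ with Lie algebra $\C^n$ such that $\exp_{G_1}\circ h^{-1}$ is Nash.

\subsection*{3.4.~Third step: the real structure}
Let $\bar G_1$ be the conjugate group, with $\exp_{\bar G_1}(t)=\overline{\exp_{G_1}(\bar t)}$. By the first relation (3.1), $\exp_{\bar G_1}\circ h^{-1}$ is Nash as well. Let $G$ be the Zariski closure of the image of the homomorphism
\[
\C^n\ni t\longmapsto(\exp_{G_1}t,\ \exp_{\bar G_1}t)\in G_1\times\bar G_1 .
\]
This map is Nash in the chart $h$. So $G$ is a connected commutative group of dimension $n$, and the map is its exponential. The involution $(g,g')\mapsto(\bar g',\bar g)$ preserves $G$ and defines on it a real structure with real Lie algebra $\R^n$. Finally $S^c=Q_0$, so $h(S^c)$ is algebraic. Hence the Zariski closure of $\exp_G(S^c)$ has dimension $m$. This proves (3).

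If $S$ is reduced and $G,G'$ both satisfy (3), then $\exp_{G'}\circ\exp_G^{-1}$ is Nash, by \S3.1 and Theorem~2.2. The Zariski closure of the image of $(\exp_G,\exp_{G'})$ is then an $n$-dimensional subgroup of $G\times G'$, isogenous to both factors. Theorem~1.1 is proved.\qed

\subsection*{3.5.~The derivatives of the graphing function}
Assume (3) and write $S$ as a graph $v=\varphi(y)$. The forms $dy_k,dv_j$ are invariant algebraic forms on $G$, and $dy_1,\dots,dy_m$ are a basis of the rational $1$-forms on the irreducible variety $Z$. By induction on $|\beta|$,
\begin{equation}\tag{3.2}
\partial_y^\beta\varphi_j\in\C(Z)\qquad\text{for all }|\beta|\geq1 .
\end{equation}
If $S$ is reduced, some $m$ of these derivatives form a map $\psi$ of rank $m$. Otherwise, at some point, a nonzero vector $a$ would annihilate all their differentials. Then $\partial_a\varphi$ would be constant, and $(a,\partial_a\varphi)$ would be everywhere tangent to $S$. Any such $\psi$ is a transcendence basis of $\C(Z)$, so $\partial\psi/\partial y\prec\psi$. This is the conclusion of [GM2004, Theorem~1.1].

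\section*{\S4.~Canonical parametrization of Segre chains}

\subsection*{4.1.~Dual charts}
Let $\chi=(\chi',\chi'')$, with values in $\C^m\times\C^d$, be a chart of $X$ or of $Y$ vanishing at a point $q_0$. Let $q_1$ be a point of the Segre variety of $q_0$, outside the degeneracy locus ($E$ in $X$, $\bar E$ in $Y$). Assume that the Segre variety of $q_1$ is a graph over $\chi'$ near $q_0$. For $q$ near $q_1$, the Segre variety of $q$ then has an equation
\[
\chi''=\theta(\chi',q).
\]
The $d$ functions $\theta(0,q)$ have independent differentials, because the projections of $\M$ are submersions. Their zero set is the Segre variety of $q_0$. Since $q_1$ is not degenerate, the differentials of all the Taylor coefficients $\partial_x^\beta\theta_j(0,q)$ of $\theta(x,q)$ span the cotangent space at $q_1$. We may thus select $m$ of them so that
\begin{equation}\tag{4.1}
\chi^*(q)=\bigl(\partial_x^{\beta_1}\theta_{j_1}(0,q),\dots,\partial_x^{\beta_m}\theta_{j_m}(0,q);\ \theta(0,q)\bigr)
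\end{equation}
is a chart at $q_1$. This is the \emph{dual chart}.

\subsection*{4.2.~The Segre development}
Let $M$ be finitely nondegenerate at $0$. We define points $p_k(s)$, alternately in $X$ and $Y$, and charts $\chi_k(\cdot\,;s)$ vanishing at $p_k(s)$. They depend holomorphically on a small parameter $s=(s_1,\dots,s_k)\in\C^{mk}$, and $p_k(0)=0$.

Start with $p_0=0\in X$ and $\chi_0=(z,w)$. Given $\chi_k$, form the dual chart $\chi_k^*(\cdot\,;s)$ near the origin of the other factor, using a selection of derivatives made at $s=0$. Subtract constants from its first $m$ components so that $\chi_k^*(0;0)=0$. Put
\begin{equation}\tag{4.2}
\chi_{k+1}=\chi_k^*-(s_{k+1},0),\qquad p_{k+1}=\chi_{k+1}^{-1}(0).
\end{equation}
The Segre variety of $p_k$ is $\{\chi_{k+1}''=0\}$. It is a graph over $\chi_{k+1}'$, so the construction can be continued, and $s_{k+1}$ is a coordinate on it. Consequently $s\mapsto(p_0,\dots,p_k)$ is a local biholomorphism onto the manifold of Segre chains of length $k$ issued from $0$. We set $\sigma=p_{2d+2}$. What follows holds for any admissible selection of derivatives.

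\begin{statement}{Proposition 4.1}
If $(F,\uF)$ is an algebraizing pair of charts at $(0,0)$, then $F\circ\sigma$ is Nash.
\end{statement}

\begin{proof}
The construction involves only $\M$, the initial chart $\chi_0$ and the selections. We may therefore read it in the coordinates $F$ on $X$ and $\uF$ on $Y$. There $\M$ is algebraic, and $\chi_0$ is some holomorphic chart. We prove by induction on $k$ that $p_k(s)$, and every derivative of $\chi_k(\cdot\,;s)$ at $p_k(s)$, is a Nash function of $s$. For $k=0$ these are constants.

Assume the assertion for $k$. Let $\ell$ be the largest order of the derivatives selected in $\chi_k^*$, and let $N\geq1$. Let $\tilde\chi(\cdot\,;s)$ be the Taylor polynomial of degree $N+\ell$ of $\chi_k(\cdot\,;s)$ at $p_k(s)$. It is Nash in all its variables. Let $\theta(x,q;s)$ and $\tilde\theta(x,q;s)$ be the graphing functions of the Segre varieties in the charts $\chi_k$ and $\tilde\chi$. By the implicit function theorem $\tilde\theta$ is Nash. So is the map $\tilde\chi^*$ formed from $\tilde\theta$ with the same selection and the same constants as $\chi_k^*$.

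Write $\tilde\chi=\chi_k+R(\chi_k;s)$, where $R(\cdot\,;s)=(R',R'')$ vanishes at $0$ to order at least $N+\ell+1$. Then
\[
\tilde\theta\bigl(x+R'(x,\theta;s),\,q;s\bigr)=\theta+R''(x,\theta;s),\qquad\theta=\theta(x,q;s).
\]
Let $J$ be the ideal generated by the components of $\theta(0,q;s)$, and $I$ the ideal generated by $J$ and $x_1,\dots,x_m$. The components of $\theta$ belong to $I$, so those of $R(x,\theta;s)$ belong to $I^{N+\ell+1}$. The identity above gives $\tilde\theta\equiv\theta$ modulo $I^{N+\ell+1}$. Differentiating at most $\ell$ times in $x$ and setting $x=0$, we obtain
\[
\tilde\chi^*\equiv\chi_k^*\pmod{J^{N+1}}.
\]
Thus $\tilde\chi^*$ and $\chi_k^*$ have the same $N$-jet at every point of the Segre variety of $p_k(s)$. In particular $\tilde\chi^*$ is a chart, and $p_{k+1}$ is the solution of $\tilde\chi^*=(s_{k+1},0)$. So $p_{k+1}$ is Nash, and so is the $N$-jet of $\chi_{k+1}$ at $p_{k+1}$. Since $N$ is arbitrary, the induction is complete.
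\end{proof}

\subsection*{4.3.~Proof of Theorem~1.4}
If $h(M)$ is defined by Nash equations $\rho=0$, then $\sigma^{-1}(M)$ is defined by $\rho\circ h\circ\sigma=0$. These equations are Nash by Proposition~4.1.

Conversely, let $\sigma^{-1}(M)$ be the zero set of Nash functions in a neighbourhood $U$ of $0$. By Lemma~2.1 there is $s^0\in U$ with $\sigma(s^0)=0$ at which $\sigma$ is a submersion. Let $A$ be a complex affine $n$-plane through $s^0$ transversal to the fibre of $\sigma$. Then $h=(\sigma|_A)^{-1}$ is a chart at $0$, and near $s^0$ the manifold $h(M)=A\cap\sigma^{-1}(M)$ is the zero set of Nash functions.\qed

\subsection*{4.4.~Proof of Theorem~2.2}
A proper analytic subset of $\M$ contains no open piece of $M$, and minimality is an open condition. After moving $p$ slightly in $M$, we may thus assume that $p\notin E$ and that the four maps are charts. Take $p$ as origin. By Proposition~4.1, $(F,F_1)\circ\sigma$ is Nash. Since $\sigma$ has rank $n$, we get $\td(F,F_1)=n$, that is, $F\sim F_1$. The relation $\uF\sim\uF_1$ follows by conjugation.\qed

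\section*{\S5.~Propagation along Segre varieties}

\begin{statement}{Lemma 5.1}
If $M$ is holomorphically nondegenerate, the set of points of $\M$ at which an algebraizing pair exists is a union of leaves.
\end{statement}

\begin{proof}
By symmetry it suffices to consider a pair $(F,\uF)$ at $(t_0,\tau_0)$ and a point $t_1$ joined to $t_0$ by a path in $Q_{\tau_0}$. We use $(\zeta,t)$ as coordinates on $\M$. For a thin connected neighbourhood $U$ of the path and a small ball $B$ centred at $\zeta_0$, the map
\[
g(\zeta,t)=\uF(\zeta,\Theta(\zeta,t))
\]
is meromorphic on $B\times U$. Let $U_0\subset U$ be a connected neighbourhood of $t_0$ on which $F$ is defined. Let $K\subset K_0$ be the fields of meromorphic functions on $U$ and on $U_0$.

After renumbering, $g'=(g_1,\dots,g_m)$ has rank $m$ with respect to $\zeta$, and is therefore algebraically independent over $K_0$. Since $\td(F,g)=n+m$, we have $g_j\prec(F,g')$ for $j>m$. The relations between $g'$ and $g_j$ over $K_0$ are the multiples of one irreducible polynomial $P_j$. We normalize one coefficient of $P_j$ to be $1$. Let $c$ be the family of all the coefficients of $P_{m+1},\dots,P_n$. It has three properties.

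\emph{(a) $c\prec F$.} Indeed, $P_j$ divides a nonzero polynomial with coefficients in $\C(F)$.

\emph{(b) $c$ extends meromorphically to $U$.} Write $P_j(g',g_j)=0$ as $u_0+\sum_{i=1}^rc_iu_i=0$, where the $u_i$ are the monomials in $(g',g_j)$ which occur in $P_j$. The functions $u_1,\dots,u_r$ are linearly independent over $K_0$, since a relation among them would be a scalar multiple of $P_j$ not involving $u_0$. So there are $\zeta^1,\dots,\zeta^r\in B$ such that all $u_i(\zeta^l,\cdot)$ belong to $K$ and $\det(u_i(\zeta^l,\cdot))_{1\le i,l\le r}\neq0$. Cramer's rule gives $c_i\in K$.

\emph{(c) $c$ has rank $n$.} Take a generic $t\in U_0\setminus E$ and a vector $a$ with $\partial_ac(t)=0$. Differentiating $P_j(g',g_j)=0$, we see that $\partial_ag$ and $\partial_{\zeta_1}g,\dots,\partial_{\zeta_m}g$ are annihilated by the differentials of the $d$ polynomials $P_j$. For generic $\zeta$ these differentials are independent, since $\partial P_j/\partial g_j\not\equiv0$. So $\partial_ag$ is a linear combination of the $\partial_{\zeta_l}g$. As $d\uF$ is generically invertible, the vector $(0,\partial_a\Theta)$ is tangent to the graph of $\Theta(\cdot,t)$, hence zero. Since $t\notin E$, we get $a=0$.

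Let $F_1$ consist of $n$ members of $c$ of rank $n$. Then $F_1\sim F$ on $U_0$, so $\td(F_1,g)=n+m$ on $B\times U_0$, and hence on $B\times U$. Thus $(F_1,\uF)$ is an algebraizing pair at $(t_1,\tau_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~1.5\,(1)]
The set $\Omega$ of $p\in M$ such that an algebraizing pair exists at $(p,\bar p)$ is open and nonempty. Let $p$ lie in its closure. By Lemma~2.1, every $t$ near $p$ is the end of a small Segre chain issued from $p$. So every point of $\M$ near $(p,\bar p)$ is joined to $(p,\bar p)$ by finitely many paths contained in leaves. By Lemma~5.1, $p\in\Omega$. Hence $\Omega=M$, and we conclude by Corollary~2.3 and Theorem~2.2.
\end{proof}

Two more lemmas will be needed in \S6.

\begin{statement}{Lemma 5.2}
Let $(F,\uF)$ be an algebraizing pair at $(t_0,\tau_0)$. If $\uF$ is a chart and $t_0\notin E$, there is a chart $h$ at $t_0$ with $h\sim F$.
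\end{statement}

\begin{proof}
After an affine change of $\uF$, we can form its dual chart $h$ at $t_0$. Its graphing function satisfies $\theta(x,t)\prec(x,F(t))$. Near a point where $F$ is a chart, $\theta$ is thus a Nash function of $(x,F)$, and its Taylor coefficients in $x$ are Nash functions of $F$. So $h\prec F$.
\end{proof}

\begin{statement}{Lemma 5.3}
Let $M$ be minimal at $p$. Let $D\subset X$ and $D'\subset Y$ be germs of complex hypersurfaces at $p$ and $\bar p$, with $D$ irreducible. Then $\pi_X^{-1}(D)\not\subset\pi_Y^{-1}(D')$ as germs at $(p,\bar p)$.
\end{statement}

\begin{proof}
The preimage of an irreducible germ of hypersurface under a submersion is irreducible. An inclusion would therefore give $\pi_X^{-1}(D)=\pi_Y^{-1}(D'')$ for some component $D''$ of $D'$. All small Segre chains issued from $p$ would then lie alternately in $D$ and $D''$, contradicting minimality.
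\end{proof}

\section*{\S6.~Algebraizability at degenerate points}

\subsection*{6.1.~Making a meromorphic map algebraic}
In this subsection $F$ is any $n$-tuple of meromorphic germs at $0\in\C^n$ of rank $n$. Let $\Sigma$ be the union of the polar sets of its components and of the zero set of $\det dF$. It is a hypersurface or is empty, and $F$ is a local biholomorphism outside $\Sigma$.

\begin{statement}{Lemma 6.1}
Let $D$ be an irreducible germ of hypersurface at $0$, represented by a set with connected regular part. Suppose that at some point of $D$ there is a chart $h\sim F$ such that $h(D)$ lies in an algebraic hypersurface. Then $D$ is $F$-algebraic.
\end{statement}

\begin{proof}
We may assume that the point is a regular point of $D$. The order of vanishing along $D$ is a valuation on $\C(F,h)$. It is nontrivial, since a nonzero polynomial in $h$ vanishes on $D$. Its residue field consists of the restrictions to $D$, and contains $h|_D$, which has rank $n-1$. The extension $\C(F,h)/\C(F)$ is finite. So the valuation is nontrivial on $\C(F)$, which provides $g_n$. Moreover the extension of residue fields is algebraic, so the residue field of $\C(F)$ contains a family of rank $n-1$, which provides $g_1,\dots,g_{n-1}$. By connectedness, the required properties hold along all of $D$.
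\end{proof}

\begin{statement}{Proposition 6.2}
If every irreducible component of $\Sigma$ is $F$-algebraic, there is a chart $h$ at $0$ with $h\sim F$.
\end{statement}

\begin{proof}
We embed $F$ in a family which has an algebraic member, and show that the family is trivial.

We may assume $\Sigma\ne\emptyset$. Let $D_i=\{e_i=0\}$, $1\le i\le r$, be its components, with $e_i$ irreducible. Put $e=e_1\cdots e_r$ and write $F=A/e^N$ with $A$ holomorphic. Let $g_{i1},\dots,g_{in}\in\C(F)$ be as in the definition of $F$-algebraicity for $D_i$. Substituting $A/e^N$ for $F$ and clearing denominators, we write $g_{ij}=P_{ij}(A,e)/P'_{ij}(A,e)$ with polynomials $P_{ij},P'_{ij}$. Then
\begin{equation}\tag{6.1}
P_{ij}(A,e_1\cdots e_r)=e_i^{\,b_{ij}+c_{ij}}u_{ij},\qquad
P'_{ij}(A,e_1\cdots e_r)=e_i^{\,b_{ij}}v_{ij},
\end{equation}
where $u_{ij},v_{ij}$ are holomorphic and not divisible by $e_i$. Here $c_{ij}=0$ for $j<n$, and $c_i:=c_{in}\geq1$.

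Regard (6.1) as a polynomial system in the unknown $y=(A,e_i,u_{ij},v_{ij})$. By Theorem~C, $y(t)=\mathcal Y(t,\eta(t))$ for a Nash solution $\mathcal Y$. Then
\[
\hat y(t,x)=\mathcal Y(t,\eta(t)+x)
\]
is a holomorphic solution near the origin which equals $y$ for $x=0$. Denote its components by hats, and put $\hat e=\hat e_1\cdots\hat e_r$ and $\hat F=\hat A/\hat e^N$. For each $k$ there is a unique meromorphic vector field
\[
V_k=\partial_{x_k}+\sum_{l=1}^n\alpha_{kl}(t,x)\,\partial_{t_l}\qquad\text{with}\qquad V_k\hat F=0 .
\]

We claim that $V_k$ is holomorphic at the origin. It is holomorphic at $(t,0)$ for $t\notin\Sigma$, since there $\hat F$ is holomorphic and $d_t\hat F$ is invertible. Next let $t$ be a regular point of $D_i$ at which no $u_{ij}$ or $v_{ij}$ vanishes, and at which $(g_{i1},\dots,g_{i,n-1})|_{D_i}$ is an immersion. Near $(t,0)$ consider the holomorphic functions
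\[
\gamma_j=\hat u_{ij}/\hat v_{ij}\quad(j<n),\qquad \gamma_n=\hat e_i\,(\hat u_{in}/\hat v_{in})^{1/c_i}.
\]
Together with $x$ they form a coordinate system. By (6.1), $\gamma_1,\dots,\gamma_{n-1}$ and $\gamma_n^{c_i}$ are rational functions of $\hat F$, so $V_k$ annihilates every $\gamma_j$. Thus $V_k$ is the coordinate field $\partial_{x_k}$ of the system $(\gamma,x)$, and is holomorphic at $(t,0)$.

It follows that the polar set of $V_k$ meets $\{x=0\}$ in dimension at most $n-2$. But a hypersurface through the origin meets $\{x=0\}$ in dimension at least $n-1$. So the polar set is empty, and the claim is proved.

Following the flows of the $V_k$ successively, for the times $-x_k$, we obtain a holomorphic map $\Phi$ with
\[
\hat F(t,x)=F(\Phi(t,x)),\qquad\Phi(t,0)=t .
\]
Let $\eta^*$ be the Taylor polynomial of $\eta$ whose degree is the order of $e$ at $0$, and put $x(t)=\eta^*(t)-\eta(t)$. Then $\phi(t)=\Phi(t,x(t))$ is tangent to the identity, and $\hat e(t,x(t))\not\equiv0$. Moreover $\hat y(t,x(t))=\mathcal Y(t,\eta^*(t))$ is Nash. So $F\circ\phi=\hat F(t,x(t))$ is a quotient of Nash maps, and $h=\phi^{-1}$ satisfies $h\sim F$.
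\end{proof}

\subsection*{6.2.~Proof of Theorem~1.5\,(2)}
If $h(M)$ is algebraic for a chart $h$ at $p$, then $h\sim F$ by Theorem~2.2, and $h(E)$ lies in an algebraic hypersurface. By Lemma~6.1 the components of codimension one of $E$ are $F$-algebraic.

Conversely, assume that they are $F$-algebraic. Let $D$ be a component of $\Sigma$ which is not contained in $E$. By Lemma~5.3 there are points $(t,\tau)\in\M$, arbitrarily close to $(p,\bar p)$, with $t\in D\setminus E$ and $\tau\notin\bar\Sigma$. Then $\bar F$ is a chart at $\tau$, and Lemma~5.2 gives a chart $h\sim F$ at $t$. The components and the Jacobian of $F\circ h^{-1}$ are nonzero algebraic functions. Their zeros and poles lie in an algebraic hypersurface, and hence so does $h(D)$. By Lemma~6.1, $D$ is $F$-algebraic.

Thus all the components of $\Sigma$ are $F$-algebraic. Proposition~6.2 gives a chart $h\sim F$ at $p$, and $(h,\bar h)$ is an algebraizing pair.\qed

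\section*{\S7.~Explicit families}

\subsection*{7.1.~Bases parametrized by abelian integrals}
The following form of Theorem~1.1 involves no unknown group.

\begin{statement}{Proposition 7.1}
Let $H$ be a connected commutative complex algebraic group with Lie algebra $\mathfrak h$. Let $x:(\C^m,0)\to(\mathfrak h,0)$ be a holomorphic germ whose values span $\mathfrak h$, such that $\exp_H\circ x$ is Nash. Let $S\ni0$ be reduced, and suppose that $S^c$ is parametrized by an immersion $L\circ x$, with $L:\mathfrak h\to\C^n$ linear. Then the tube over $S$ is algebraizable if and only if $\ker L$ is the Lie algebra of an algebraic subgroup of $H$.
\end{statement}

\begin{proof}
The map $L$ is onto. If $\ker L$ is the Lie algebra of a connected algebraic subgroup $K$, then $G=H/K$ has Lie algebra $\C^n$, and $\exp_G(S^c)$ has a Zariski closure of dimension $m$. With $h=u\circ\exp_G$ as in \S3.1, $(h,h)$ is an algebraizing pair of charts at $(0,0)$. Corollary~2.3 applies.

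Conversely, let $G$ and $Z$ be given by Theorem~1.1, and write $S$ as a graph $v=\varphi(y)$. The differential $dx$ is the pullback of invariant forms by a Nash map, so it is Nash. Hence all the derivatives of $\varphi$ of positive order are Nash functions of the parameter. By \S3.5 they contain a transcendence basis of $\C(Z)$. So $\exp_G\circ L\circ x$ is Nash.

The map $x_1=(x,Lx)$ thus has a Nash exponential in $H\times G$, and its values span the graph $\Gamma$ of $L$. For large $k$, the sum $x_1(u^1)+\cdots+x_1(u^k)$ has rank $\dim\Gamma$, and its exponential is Nash. Therefore the Zariski closure of $\exp\Gamma$ has dimension $\dim\Gamma$. So $\Gamma$ is the Lie algebra of an algebraic subgroup, and the same is true of $\Gamma\cap\mathfrak h=\ker L$.
\end{proof}

For instance, take a real curve of genus $g$, with real points, whose complex Jacobian is simple. Let $\omega_1,\dots,\omega_n$, $2\le n\le g$, be independent real differentials of the first kind. The tube over an arc of $(\int\omega_1,\dots,\int\omega_n)$ is algebraizable if and only if $n=g$. So abelian varieties do occur in Theorem~1.1.

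\subsection*{7.2.~Proof of Corollary~1.2}
Translate $S$ so that the base point $u_0$ is sent to $0$. Write $R-R(u_0)=\sum_{i=1}^qR_i\,c_i$, with independent vectors $c_i$ and linearly independent rational functions $R_i$ vanishing at $u_0$. Let $b_1,\dots,b_r$ be a basis of the group $\sum\Z a_j$, and write $a_j=\sum_kn_{jk}b_k$. The integer matrix $(n_{jk})$ has rank $r$. Put $T_k=\prod_j(P_j/P_j(u_0))^{n_{jk}}$ and
\[
H=\G_a^q\times\G_m^r,\qquad x=(R_1,\dots,R_q,\log T_1,\dots,\log T_r).
\]
Let $L$ send the standard basis of $\C^q\times\C^r$ to the $c_i$ and the $b_k$. Taking residues along the hypersurfaces $P_j=0$ shows that the components of $x$ are linearly independent. So Proposition~7.1 applies.

The Lie algebra of an algebraic subgroup of $H$ is the product of a subspace of $\C^q$ and a subspace of $\C^r$ defined over $\Q$. Since $L$ is injective on $\C^q$ and on $\Q^r$, its kernel is of this form only if it is zero. As $L$ is onto, this happens exactly when $q+r=n$.\qed

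\subsection*{7.3.~Proof of Corollary~1.3}
Put $P(p)=(1-p^2)(\lambda^2-p^2)$. The base of $M_\lambda$ is strictly convex, hence reduced. In terms of the slope $p=\varphi'(y)$ it is given by $dy=dp/P$ and $dv=p\,dp/P$. So Corollary~1.2 applies with $q=0$. The $a_j$ are the residues $(1,c)/P'(c)$ at the roots $c=1,-1,\lambda,-\lambda$. Multiplied by $2(\lambda^2-1)$, they are
\[
(-1,-1),\qquad(1,-1),\qquad(1/\lambda,1),\qquad(-1/\lambda,1).
\]
Thus $r=2$ if $\lambda\in\Q$, and $r=3$ otherwise.

The second base is also strictly convex. With $p=\tanh y_1$ we have
\[
y_1=\tfrac12\log\frac{1+p}{1-p},\qquad v=-\tfrac12\log(1-p^2)+y_2^2+\cdots+y_{n-1}^2 .
\]
Here $q=n-1$ and $r=2$, so the tube is not algebraizable.

The Segre varieties of a tube $v=\varphi(y)$ satisfy $w_{z_k}=\varphi_{y_k}$ and $2i\,w_{z_kz_l}=\varphi_{y_ky_l}$. Their differential systems in our two cases are therefore
\[
2i\,w''=P(w')\qquad\text{and}\qquad
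2i\,(w_{z_kz_l})={\rm diag}\,(1-w_{z_1}^2,2,\dots,2).
\]
These are polynomial, so the jet transcendence degree is zero. The Cartan--Chern invariants are rational expressions in $w_z$, in the fibre coordinates of the structure bundle, and in the derivatives of the right hand sides (see [Ch1975], [HJY2001]). Here they are thus rational functions on that bundle. Functionally dependent rational functions are algebraically dependent, so all syzygies are algebraic.

It remains to see that $M_\lambda$ is strong. An infinitesimal CR automorphism $\alpha\partial_z+\beta\partial_w$ is a Lie symmetry of $w''=\Phi(w')$, where $\Phi=P/2i$. By the prolongation formulas ([GM2004, (7.17)]), it satisfies, identically in $p$,
\begin{multline*}
\beta_{zz}+(2\beta_{zw}-\alpha_{zz})p+(\beta_{ww}-2\alpha_{zw})p^2-\alpha_{ww}p^3
+(\beta_w-2\alpha_z-3\alpha_wp)\,\Phi\\
=\bigl(\beta_z+(\beta_w-\alpha_z)p-\alpha_wp^2\bigr)\Phi' .
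\end{multline*}
The coefficients of $p^5$, $p^4$ and $p^3$ give in turn $\alpha_w=0$, $3\beta_w=2\alpha_z$ and $\beta_z=0$. So $\alpha_z=3\kappa$ and $\beta_w=2\kappa$ for a constant $\kappa$, and the identity becomes $4\kappa\Phi=\kappa p\Phi'$. Since $\Phi(0)\neq0$, we get $\kappa=0$. Hence $\alpha$ and $\beta$ are constant, and they are real because the base is reduced.\qed

\subsection*{7.4.~Proof of Corollary~1.6}
The Segre variety $\{w=0\}$ of the origin is not contained in the hypersurface, which is therefore minimal near $0$. The map $F=(z^2+f(w),w)$ sends the hypersurface into the Heisenberg sphere. It is a local biholomorphism where $z\neq0$, and $\partial_z\Theta$ vanishes where $z=0$. So $E=\{z=0\}$, and $F|_E=(f(w),w)$. The function $g_1=w$ has rank one on $E$. A nonzero element of $\C(F)$ vanishing on $E$ exists if and only if a nonzero polynomial vanishes on $(f(w),w)$, that is, if and only if $f$ is algebraic. Theorem~1.5 concludes.\qed

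\end{document}
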